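\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
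\newcommand{\cK}{\mathcal K}
\newcommand{\zero}{\mathbf 0}
\newcommand{\sub}{\sigma}

\title[A short proof of recognisability]{A short proof of recognisability for hierarchical pattern spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Walton's recognisability theorem: on a compact space of Euclidean patterns, a surjective substitution with expansive inflation can identify two patterns only if they are translates of each other. Neither minimality nor aperiodicity is assumed. The proof consists of two pigeonhole arguments and a comparison of consecutive scales. It needs no information about local isomorphism classes or groups of periods, and it shows that the Hausdorff hypothesis of the original theorem may be removed. We also recover the formula for the number of pre-images of a pattern.
\end{abstract}

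\maketitle

\section{Introduction}

A hierarchical pattern, such as a Penrose tiling, is obtained from another pattern of the same family by inflating it and then redecorating the result by a local rule. Recognisability is the question of whether this can be undone. Periodicity is an obstruction: a grid of squares can be grouped into \(2 \times 2\) blocks in four ways. These four groupings are translates of each other, however, and one hopes that no other kind of ambiguity ever occurs.

For primitive aperiodic substitutions on words, recognisability is due to Moss\'e \cite{Mos92,Mos96}. Her hypotheses were gradually removed in \cite{BKM09,BSTY19,BPR23}, and B\'eal, Perrin, Restivo and Steiner \cite{BPRS23} have given a simple proof for aperiodic points, based on elementary morphisms of free monoids and so particular to dimension one. For primitive tile substitutions of finite local complexity, Solomyak \cite{Sol98} proved that the composition is unique up to translation. Holton, Radin and Sadun \cite{HRS05} found another method, which allows for rotations, and Cortez and Solomyak \cite{CS11} adapted it to non-primitive substitutions satisfying a border condition. Walton \cite{Wal25} then proved a general theorem, for arbitrary patterns and with no primitivity or border condition. To our knowledge, his has been the only proof in that generality. The purpose of this paper is to give a simpler one.

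A pattern is a labelling of the points of a Euclidean space \(E\). A space \(\Omega\) of patterns is \(L\)-sub if it comes with a surjective map \(\sub \colon \Omega \to \Omega\) that inflates by the linear map \(L\) and then relabels by a local rule. We use the local topology, for which compactness amounts to finite local complexity. Full definitions are given in Sections \ref{sec:patterns} and \ref{sec:substitution}.

\begin{customthm}{\ref{thm:main}}
Let \(\Omega\) be a compact \(L\)-sub pattern space, where \(L\) is expansive. If \(\cU\), \(\cV \in \Omega\) satisfy \(\sub\cU = \sub\cV\), then \(\cU = \cV + x\) for some \(x \in E\).
\end{customthm}

This is \cite[Theorem 5.2]{Wal25}, except that \(\Omega\) is not required to be Hausdorff. As there, it follows that non-periodic patterns have unique pre-images and that the size of any fibre is an index of groups of periods (Corollary \ref{cor:fibres}).

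The proof has three steps. Let \(D_n\) be the \(n\)-fold inflation of a ball about the origin.
\begin{enumerate}
\item There is an \(\ell\) such that, for all \(n\), each patch of \(\cV\) of shape \(D_n\) has a copy in \(\cV\) centred in \(D_{n+\ell}\) (Proposition \ref{prop:full}).
\item For \emph{every} large \(n\), the pattern \(\cU\) agrees with a translate \(\cV - h_n\) on a region that is large compared with \(h_n\) (Proposition \ref{prop:agree}).
\item The translates \(\cV - h_n\) and \(\cV - h_{n+1}\) then agree on a large region so, by (1), they agree everywhere. Hence \(\cV - h_n\) is eventually constant, and its value must be \(\cU\).
\end{enumerate}

Several ingredients come from earlier work. Step (1) is a version, for a single pattern, of \cite[Proposition 4.30]{Wal25}, and is akin to the linear bound on the appearance function of an automatic sequence \cite[Chapter 10]{AS03}. Step (2) applies the pigeonhole principle to pairs of patches at different levels of the hierarchy, as does \cite[Proposition 5.8]{Wal25}; it is also close to the stabilising chain of patches in \cite[Lemmas 7 and 8]{HRS05}. The principle behind step (3), that a short local period of a sufficiently rich patch is a global period, is \cite[Lemma 2.32]{Wal25} and goes back to Moss\'e and Solomyak. We prove everything that we use.

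The simplification has two sources. The first is that we apply the pigeonhole principle directly to \(\cU\) and \(\cV\), which gives a translation at every large scale, and then compare neighbouring scales. In \cite{Wal25}, the theorem is instead reduced to a local property of return vectors, which is proved by contradiction. That reduction needs the inflated periods of a pre-image to have finite index in the periods of its image, which in turn rests on the Hausdorff property, the structure of closed subgroups of \(E\), and the finiteness of the set of local isomorphism classes. None of this is needed here. The second is that we prove (1) by choosing a level of the hierarchy with as many kinds of small patch as possible. This replaces both a second appeal to local isomorphism classes and the analysis of generating and non-generating patches. Walton's two propositions give constants that are uniform over \(\Omega\); the theorem does not require this uniformity, and we do not prove it.

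\subsection{Organisation of paper}
Section \ref{sec:patterns} recalls patterns and pattern spaces, and turns compactness into a finite colouring. Section \ref{sec:substitution} introduces substitution and carries out step (1). In Section \ref{sec:recognisability} we state the theorem, deduce its consequences for fibres, and then carry out steps (2) and (3). The complete proof consists of Lemmas \ref{lem:colouring} and \ref{lem:radius}, Notation \ref{not:levels}, Proposition \ref{prop:full} and Section \ref{sec:proof}. Section \ref{sec:example} gives a non-Hausdorff example.

\section{Patterns and pattern spaces}\label{sec:patterns}

Our definitions are those of \cite{Wal25}. Fix a set \(A\) and a normed real vector space \(E \cong \R^d\). We write \(B_r\) for the closed ball of radius \(r\) about \(\zero\), and \(B \coloneqq B_1\).

\begin{definition}
A \textbf{pattern} is a function \(\cP \colon E \to A\), whose value at \(x\) is written \(\cP[x]\). For compact \(X \subset E\), the \textbf{\(X\)-patch} of \(\cP\) centred at \(x\) is the function \(\cP[x,X] \colon X \to A\), \(u \mapsto \cP[x+u]\). The \textbf{language} of \(\cP\) is the set of all of its patches. Translations and linear automorphisms act by \((\cP+z)[x] \coloneqq \cP[x-z]\) and \((L\cP)[Lx] \coloneqq \cP[x]\). The group of \textbf{periods} of \(\cP\) is \(\cK_{\cP} \coloneqq \{z \in E \mid \cP + z = \cP\}\).
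\end{definition}

If \(\cP[x,Y] = \cQ[y,Y]\) and \(X + z \subseteq Y\), then clearly \(\cP[x+z,X] = \cQ[y+z,X]\). We call this \textbf{shifting by \(z\)}.

\begin{definition}
A \textbf{pattern space} is a non-empty set \(\Omega \subseteq A^E\) that contains every pattern all of whose patches occur in members of \(\Omega\). In particular, it is translation invariant. In the \textbf{local topology}, a neighbourhood base at \(\cR \in \Omega\) is given by the sets
\[
\{\cP \in \Omega \mid \cP[x,X] = \cR[y,X] \text{ for some } x, y \in B_\varepsilon\},
\]
where \(X \subset E\) is compact and \(\varepsilon > 0\).
\end{definition}

Compactness will be used only through the next lemma, which provides a substitute for the finite set of collared tiles of a tiling space.

\begin{lemma}\label{lem:colouring}
Let \(\Omega\) be a compact pattern space and \(X \subset E\) be compact. There is a map \(\chi\) from \(\Omega \times E\) to a finite set such that:
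\begin{itemize}
\item[(a)] \(\chi(\cP,x)\) depends only on the patch \(\cP[x,X+B]\);
\item[(b)] if \(\chi(\cP,x) = \chi(\cQ,y)\), then \(\cP[x,X] = \cQ[y+a,X]\) for some \(a \in B\).
\end{itemize}
\end{lemma}

We call \(\chi\) an \textbf{\(X\)-colouring} and \(\chi(\cP,x)\) the \textbf{colour} of \(x\) in \(\cP\). We abbreviate \(\chi(\cP) \coloneqq \chi(\cP,\zero)\).

\begin{proof}
Put \(Y \coloneqq X+B\). For \(\cR \in \Omega\), consider the set of \(\cP \in \Omega\) with \(\cP[\zero,Y] = \cR[u,Y]\) for some \(u \in B_{1/2}\). It is a neighbourhood of \(\cR\), since by shifting it contains the basic neighbourhood given by \(Y+B\) and \(\varepsilon = 1/4\). So finitely many of these sets, defined by \(\cR_1, \ldots, \cR_t\) say, cover \(\Omega\). As \(\Omega\) is translation invariant, we may define \(\chi(\cP,x)\) to be the least \(j\) such that \(\cP[x,Y] = \cR_j[u,Y]\) for some \(u \in B_{1/2}\). Then (a) is immediate. For (b), suppose that also \(\cQ[y,Y] = \cR_j[v,Y]\) with \(v \in B_{1/2}\). Shifting by \(a \coloneqq u-v \in B\) gives \(\cQ[y+a,X] = \cR_j[u,X] = \cP[x,X]\).
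\end{proof}

\section{Substitutional pattern spaces}\label{sec:substitution}

\begin{definition}
Let \(L\) be a linear automorphism of \(E\). A pattern space \(\Omega\) is \textbf{\(L\)-sub} if it is equipped with a surjection \(S \colon L\Omega \to \Omega\) that is a \textbf{local derivation}: for some \(c \geq 0\), the label \((S\cQ)[x]\) depends only on the patch \(\cQ[x,B_c]\). The map \(\sub \coloneqq S \circ L \colon \Omega \to \Omega\) is called \textbf{substitution}. We call \(L\) \textbf{expansive} if all of its eigenvalues have modulus greater than \(1\).
\end{definition}

Throughout this section and the next, \(\Omega\) is compact and \(L\)-sub, with \(L\) expansive. In terms of \(\sub\), locality says that for \(\cP\), \(\cQ \in \Omega\) and \(x\), \(y \in E\),
\begin{equation}\label{eq:local}
\cP[x,L^{-1}B_c] = \cQ[y,L^{-1}B_c] \implies (\sub\cP)[Lx] = (\sub\cQ)[Ly].
\end{equation}
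In particular, \(\sub(\cP+z) = \sub\cP + Lz\). By surjectivity, every \(\cP \in \Omega\) has a \textbf{hierarchy}, that is, a sequence \((\cP_n)_{n \geq 0}\) in \(\Omega\) with \(\cP_0 = \cP\) and \(\sub\cP_{n+1} = \cP_n\).

\subsection{Substituting patches}

One radius suffices for all powers of substitution:

\begin{lemma}\label{lem:radius}
There is an \(r > 0\) such that, for all \(n \geq 0\), \(\cP\), \(\cQ \in \Omega\) and \(x\), \(y \in E\),
\[
\cP[x,B_r] = \cQ[y,B_r] \implies (\sub^n\cP)[L^nx] = (\sub^n\cQ)[L^ny].
\]
\end{lemma}

\begin{proof}
The numbers \(r_n \coloneqq c\sum_{j=1}^n \|L^{-j}\|\) are bounded, by expansivity, so it is enough to prove the implication with \(r_n\) in place of \(r\). This is trivial for \(n=0\). Suppose that it holds for \(n\) and that \(\cP[x,B_{r_{n+1}}] = \cQ[y,B_{r_{n+1}}]\). For each \(u \in B_c\), shifting by \(L^{-(n+1)}u\) and applying the case \(n\) gives \((\sub^n\cP)[L^nx + L^{-1}u] = (\sub^n\cQ)[L^ny + L^{-1}u]\). Now apply \eqref{eq:local}.
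\end{proof}

In particular, for each \(q \geq 1\) the space \(\Omega\) is also \(L^q\)-sub, with substitution \(\sub^q\). Since \(\sub\cU = \sub\cV\) implies \(\sub^q\cU = \sub^q\cV\), it suffices to prove our theorem for such a power.

\begin{notation}\label{not:levels}
We call \(\sub\) \textbf{normalised} if \(\|L^{-1}\| \leq 1/2\) and Lemma \ref{lem:radius} holds with \(r=1\). This can always be arranged, by passing to a power and multiplying the norm of \(E\) by a constant. In that case we put \(D_n \coloneqq L^nB\) for \(n \geq 0\). Since \(B + B \subseteq LB\), these sets increase, exhaust \(E\) and satisfy
\[
D_n + D_n \subseteq D_{n+1}.
\]
For all \(k\), \(n \geq 0\), we have
\begin{equation}\label{eq:substitute}
\cP[x,D_{k+1}] = \cQ[y,D_{k+1}] \implies (\sub^n\cP)[L^nx,D_{k+n}] = (\sub^n\cQ)[L^ny,D_{k+n}],
\end{equation}
as one sees by shifting by each \(z \in D_k\) and using Lemma \ref{lem:radius}. We refer to \eqref{eq:substitute} as \textbf{applying \(\sub^n\)}.
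\end{notation}

\subsection{Finding every patch near the origin}

\begin{proposition}\label{prop:full}
Let \(\sub\) be normalised and \(\cV \in \Omega\). There is an \(\ell \geq 0\) such that, for all \(n \geq 0\) and \(x \in E\), we have \(\cV[x,D_n] = \cV[y,D_n]\) for some \(y \in D_{n+\ell}\).
\end{proposition}

\begin{proof}
Take a hierarchy \((\cV_n)\) of \(\cV\) and a \(D_1\)-colouring \(\chi\). Choose \(i\) so that the number \(s\) of colours occurring in \(\cV_i\) is as large as possible. Choose \(k_0\) so that each of these colours occurs in \(\cV_i\) at a point \(z\) with \(z + D_1 + B \subseteq D_{k_0}\). Finally, choose \(K \geq k_0\) so that every term of the sequence \((\chi(\cV_{i+k}))_{k \geq k_0}\) equals one with \(k_0 \leq k \leq K\). We show that \(\ell \coloneqq i + 2K + 2\) works.

Given \(n\), pick \(k_0 \leq k \leq K\) with \(\chi(\cV_{i+k}) = \chi(\cV_{i+K+n})\). Then \(\cV_{i+k}[\zero,D_1] = \cV_{i+K+n}[a,D_1]\) for some \(a \in B\). Applying \(\sub^k\),
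\[
\cV_i[\zero,D_k] = \cV_m[L^ka,D_k], \quad \text{where } m \coloneqq i+K+n-k \text{ satisfies } n \leq m \leq n+i+K.
\]
By Lemma \ref{lem:colouring}(a) and the choice of \(k_0\), the pattern \(\cV_m\) has \(s\) different colours at points of \(L^ka + D_k \subseteq D_{K+1}\). By maximality of \(s\), it has no other colours anywhere.

So, given \(x \in E\), the point \(L^{-m}x\) has the same colour in \(\cV_m\) as some \(z \in D_{K+1}\). Hence \(\cV_m[L^{-m}x,D_1] = \cV_m[z+b,D_1]\) for some \(b \in B\). Applying \(\sub^m\) gives \(\cV[x,D_m] = \cV[y,D_m]\), where \(y \coloneqq L^m(z+b) \in D_{m+K+2} \subseteq D_{n+\ell}\). Since \(D_n \subseteq D_m\), we are done.
\end{proof}

\section{Recognisability}\label{sec:recognisability}

\begin{theorem}\label{thm:main}
Let \(\Omega\) be a compact \(L\)-sub pattern space, where \(L\) is expansive. If \(\cU\), \(\cV \in \Omega\) satisfy \(\sub\cU = \sub\cV\), then \(\cU = \cV + x\) for some \(x \in E\).
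\end{theorem}

We first record the consequences for fibres, following \cite[Theorem 4.13, Proposition 5.3 and Corollary 5.4]{Wal25}. The next two results play no part in the proof of the theorem, which is in Section \ref{sec:proof}.

\begin{lemma}\label{lem:languages}
There is an \(N \geq 1\) such that \(\sub^N\cP\) has the same language as \(\cP\), for all \(\cP \in \Omega\).
\end{lemma}

\begin{proof}
By \eqref{eq:local}, \(\sub\) induces a surjective self-map of the set of languages of elements of \(\Omega\). It suffices to show that this set is finite, for which we may assume that \(\sub\) is normalised. Take a \(D_1\)-colouring, with \(t\) colours. If the same colours occur in \(\cP\) and \(\cQ\), then they have the same \(D_1\)-patches, so \(\sub^n\cP\) and \(\sub^n\cQ\) have the same \(D_n\)-patches. Now, finitely many patterns with distinct languages have distinct sets of \(D_n\)-patches once \(n\) is large. Choosing a pre-image of each under \(\sub^n\), we obtain distinct sets of colours. So there are at most \(2^t\) languages.
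\end{proof}

\begin{corollary}\label{cor:fibres}
If \(\cP = \sub\cP'\), then \(\#\sub^{-1}(\cP) = [\cK_{\cP} : L\cK_{\cP'}]\). In particular, a pattern with no non-zero period has exactly one pre-image. If \(\Omega\) is Hausdorff, then this index is finite and, for \(N\) as in Lemma \ref{lem:languages}, we have \(\#\sub^{-N}(\cP) = 1\) if and only if \(\cK_{\cP}\) is connected.
\end{corollary}

\begin{proof}
From \(\sub(\cP'+x) = \cP + Lx\), we have \(L\cK_{\cP'} \leqslant \cK_{\cP}\) and, by Theorem \ref{thm:main}, \(\sub^{-1}(\cP) = \{\cP'+x \mid Lx \in \cK_{\cP}\}\). This set is in bijection with \(L^{-1}\cK_{\cP}/\cK_{\cP'} \cong \cK_{\cP}/L\cK_{\cP'}\).

Write \(\cK \coloneqq \cK_{\cP}\). The periods of a pattern can be read from its two-point patches, so every element of \(\sub^{-N}(\cP)\) has group of periods \(\cK\). The formula just proved, applied to \(\sub^N\), therefore gives \(\#\sub^{-1}(\cP) \leq \#\sub^{-N}(\cP) = [\cK : L^N\cK]\).

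Suppose that \(\Omega\) is Hausdorff. Then \(\cK\) is closed, as \(x \mapsto \cP+x\) is continuous. By the structure of closed subgroups of \(\R^d\), its identity component \(\cK^0\) is a vector subspace that is open in \(\cK\), and \(\cK/\cK^0 \cong \Z^e\) for some \(e\). The map \(L^N\) sends \(\cK^0\) onto itself and induces an injective endomorphism of \(\Z^e\). So \([\cK : L^N\cK]\) is finite, and equals \(1\) if \(\cK = \cK^0\). Conversely, if \(L^N\cK = \cK\) and \(g \in \cK\), then \(L^{-Nj}g \to \zero\) within \(\cK\) as \(j \to \infty\). Hence \(L^{-Nj}g \in \cK^0\) for large \(j\), and so \(g \in \cK^0\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume that \(\sub\) is normalised. Fix \(\cU\), \(\cV \in \Omega\) with \(\sub\cU = \sub\cV\).

\begin{proposition}\label{prop:agree}
Let \(k \geq 0\). For every sufficiently large \(n\), there is an \(h_n \in D_{n+1}\) with \(\cU[\zero,D_{n+k}] = \cV[h_n,D_{n+k}]\).
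\end{proposition}

\begin{proof}
Take hierarchies \((\cU_n)\) and \((\cV_n)\) of \(\cU\) and \(\cV\), and a \(D_{k+2}\)-colouring \(\chi\). The pair \((\chi(\cU_n),\chi(\cV_n))\) takes finitely many values so, for every large \(n\), it repeats its value at some \(i < n\). Thus, for some \(a\), \(b \in B\),
\[
\cU_n[\zero,D_{k+2}] = \cU_i[a,D_{k+2}] \quad \text{and} \quad \cV_i[\zero,D_{k+2}] = \cV_n[b,D_{k+2}].
\]
Since \(i < n\), we have \(\sub^n\cU_i = \sub^{n-i}\cU = \sub^{n-i}\cV = \sub^n\cV_i\). Call this pattern \(\cW\). Applying \(\sub^n\),
\[
\cU[\zero,D_{n+k+1}] = \cW[L^na,D_{n+k+1}] \quad \text{and} \quad \cW[\zero,D_{n+k+1}] = \cV[L^nb,D_{n+k+1}].
\]
Shifting the second equation by \(L^na \in D_n\) and comparing with the first gives the result, with \(h_n \coloneqq L^n(a+b)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(\ell\) be given by Proposition \ref{prop:full} for \(\cV\). By Proposition \ref{prop:agree}, there are \(n_0\) and vectors \(h_n \in D_{n+1}\), for \(n \geq n_0\), such that
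\begin{equation}\label{eq:agree}
\cU[y] = \cV[y+h_n] \quad \text{for all } y \in D_{n+2+\ell}.
\end{equation}
Let \(x \in E\) and \(n \geq n_0\). Choose \(y \in D_{n+2+\ell}\) with \(\cV[x,D_{n+2}] = \cV[y,D_{n+2}]\). Both \(h_n\) and \(h_{n+1}\) lie in \(D_{n+2}\) so, using \eqref{eq:agree} for \(n\) and for \(n+1\),
\[
\cV[x+h_n] = \cV[y+h_n] = \cU[y] = \cV[y+h_{n+1}] = \cV[x+h_{n+1}].
\]
Thus \(\cV[x+h_n]\) does not depend on \(n \geq n_0\). By \eqref{eq:agree}, it equals \(\cU[x]\) when \(n\) is large. Hence \(\cU[x] = \cV[x+h_{n_0}]\) for all \(x \in E\), that is, \(\cU = \cV - h_{n_0}\).
\end{proof}

\section{An example}\label{sec:example}

Although Theorem \ref{thm:main} holds without the Hausdorff property, finiteness of fibres does not. So a proof that passes through finiteness of \([\cK_{\cP} : L\cK_{\cP'}]\) cannot apply to all compact pattern spaces.

\begin{example}
Let \(E = \R\), \(L(x) = \pi x\) and \(A = \R/G\), where \(G \coloneqq \Z[\pi]\). For \(t \in \R\), define \(\cP_t[x] \coloneqq x + t + G\). These patterns form a pattern space \(\Omega\), since they are the only ones satisfying \(\cP[x] - \cP[y] = x - y + G\) for all \(x\) and \(y\). As \(G\) is dense in \(\R\), the local topology is indiscrete, so \(\Omega\) is compact but not Hausdorff. Multiplying labels by \(\pi\) is well defined, because \(\pi G \subseteq G\), and gives a local derivation \(S \colon L\Omega \to \Omega\) with \(c = 0\). The substitution \(\sub\cP_t = \cP_{\pi t}\) is surjective. Each fibre consists of translates of one pattern, but it is in bijection with \(G/\pi G\), which is isomorphic to \(\Z\) since \(\pi\) is transcendental.
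\end{example}

\begin{thebibliography}{BSTY19}

\bibitem[AS03]{AS03}
J.-P. Allouche and J. Shallit.
\newblock \emph{Automatic Sequences: Theory, Applications, Generalizations}.
\newblock Cambridge University Press, 2003.

\bibitem[BKM09]{BKM09}
S. Bezuglyi, J. Kwiatkowski and K. Medynets.
\newblock Aperiodic substitution systems and their Bratteli diagrams.
\newblock \emph{Ergodic Theory Dynam. Systems}, 29(1):37--72, 2009.

\bibitem[BPR23]{BPR23}
M.-P. B\'eal, D. Perrin and A. Restivo.
\newblock Recognizability of morphisms.
\newblock \emph{Ergodic Theory Dynam. Systems}, 43(11):3578--3602, 2023.

\bibitem[BPRS23]{BPRS23}
M.-P. B\'eal, D. Perrin, A. Restivo and W. Steiner.
\newblock Recognizability in \(S\)-adic shifts.
\newblock arXiv:2302.06258, 2023.

\bibitem[BSTY19]{BSTY19}
V. Berth\'e, W. Steiner, J. M. Thuswaldner and R. Yassawi.
\newblock Recognizability for sequences of morphisms.
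\newblock \emph{Ergodic Theory Dynam. Systems}, 39(11):2896--2931, 2019.

\bibitem[CS11]{CS11}
M. I. Cortez and B. Solomyak.
\newblock Invariant measures for non-primitive tiling substitutions.
\newblock \emph{J. Anal. Math.}, 115:293--342, 2011.

\bibitem[HRS05]{HRS05}
C. Holton, C. Radin and L. Sadun.
\newblock Conjugacies for tiling dynamical systems.
\newblock \emph{Comm. Math. Phys.}, 254(2):343--359, 2005.

\bibitem[Mos92]{Mos92}
B. Moss\'e.
\newblock Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution.
\newblock \emph{Theoret. Comput. Sci.}, 99(2):327--334, 1992.

\bibitem[Mos96]{Mos96}
B. Moss\'e.
\newblock Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques.
\newblock \emph{Bull. Soc. Math. France}, 124(2):329--346, 1996.

\bibitem[Sol98]{Sol98}
B. Solomyak.
\newblock Nonperiodicity implies unique composition for self-similar translationally finite tilings.
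\newblock \emph{Discrete Comput. Geom.}, 20(2):265--279, 1998.

\bibitem[Wal25]{Wal25}
J. J. Walton.
\newblock Recognisability for generalised hierarchical pattern spaces of finite local complexity.
\newblock arXiv:2509.21001, 2025.

\end{thebibliography}

\end{document}
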